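\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}

\title{The Menger game and the Alster property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Aurichi and Dias
that a regular space is Alster whenever Two has a winning strategy in
its Menger game. All of the topology is reduced to a single move, in
which One offers Two a cover built from the complements of Two's own
possible answers. The same move gives a direct proof of Telg\'arsky's
theorem that One wins the compact-open game on such a space.
\end{abstract}

\maketitle

\section{Topological games}

Let us first fix the terminology. We write $\mathcal O_X$ for the set
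of open covers of a topological space $X$. A space is \emph{regular}
if each neighbourhood of a point includes the closure of an open
neighbourhood of that point; no other separation axiom is assumed.

\begin{defin}[Telg\'arsky \cite{topsoe}]
The \emph{Menger game} on $X$ has an inning for each $n\in\omega$, in
which One plays some $\mathcal U_n\in\mathcal O_X$ and Two answers
with a finite $\mathcal F_n\subseteq\mathcal U_n$. Two is the winner
exactly when $\bigcup_{n\in\omega}\mathcal F_n$ covers $X$.
\end{defin}

If each answer has to be a single element of $\mathcal U_n$, we obtain
the \emph{Rothberger game} of F. Galvin \cite{galvin}. In both games, a
\emph{position} is a finite sequence $s\in{}^{<\omega}\mathcal O_X$ of
moves of One, and $\sigma(s^\frown\mathcal U)$ is the answer that a
strategy $\sigma$ for Two prescribes when $\mathcal U$ is played at
$s$.

\begin{defin}[Telg\'arsky \cite{telg1}]
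In inning $n\in\omega$ of the \emph{compact-open game} on $X$, One
plays a compact subset of $X$ and Two answers with an open set $G_n$
that includes it. One is the winner exactly when
$X=\bigcup_{n\in\omega}G_n$.
\end{defin}

The two games just defined are linked by the following result, for
which Section \ref{section.alster} will provide a proof as a
by-product.

\begin{thm}[Telg\'arsky {\cite[Corollary 3]{topsoe}}]
\label{telg}
Let $X$ be regular. If Two has a winning strategy in the Menger game
on $X$, then One has a winning strategy in the compact-open game on
$X$.
\end{thm}

\section{Alster spaces}
\label{section.alster}

The next property comes from the study of productively Lindel\"of
spaces.

\begin{defin}[Alster \cite{alster}]
An \emph{Alster cover} of $X$ is a family $\mathcal W$ of $G_\delta$
subsets of $X$ such that each compact subset of $X$ lies in a member
of $\mathcal W$. We call $X$ an \emph{Alster space} if each of its
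Alster covers has a countable subcover.
\end{defin}

F. Tall asked in \cite[Problem 5]{tall} how this property is related
to the Menger game. The positive part of the answer is the theorem
that concerns us.

\begin{thm}[Aurichi-Dias {\cite[Corollary 2.13]{ad}}]
\label{main}
Every regular space on which Two has a winning strategy in the Menger
game is an Alster space.
\end{thm}

We know of three proofs. The first one in \cite{ad} goes through
Theorem \ref{telg} and the results of \cite{telg2} on the
compact-$G_\delta$ game. The other two attach a set $K_s$ to each
position $s$, following M. Scheepers \cite{direct}, and then show that
a countable tree of positions suffices. They need two facts: that
$K_s$ is compact, and that each $G_\delta$ set around $K_s$ includes
the intersection of countably many answers of Two. These facts are
established separately.

\begin{itemize}
\item[$\cdot$]
In the second proof in \cite{ad}, the first fact comes from Scheepers's
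argument. For the second, one observes that the space is Lindel\"of,
hence so are its $F_\sigma$ subsets. L. Aurichi and A. Bella
\cite{ab} follow the same scheme for longer games.

\item[$\cdot$]
R. Mezabarba and R. Monteiro \cite[Theorem 4.4]{mm}, working in
convergence spaces, show that finitely many answers suffice for each
open set around $K_s$. They use two ultrafilter arguments, take
compactness from the theory of compactoid filters \cite{dgl}, and
treat separately the positions at which the answers do not generate a
proper filter.
\end{itemize}

We keep the sets $K_s$ and the tree, which are due to these authors.
The simplification is that the two facts become one statement, proved
by asking the strategy for one answer. The Lindel\"of property,
filters and case distinctions are then no longer needed, and no
earlier result is quoted.

Given a strategy $\sigma$ for Two in the Menger game on $X$, a position
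$s$ and $\mathcal U\in\mathcal O_X$, let
$$
A(s,\mathcal U)=\overline{\textstyle\bigcup\sigma(s^\frown\mathcal U)}
\qquad\text{and}\qquad
K_s=\bigcap_{\mathcal U\in\mathcal O_X}A(s,\mathcal U).
$$

\begin{lemma}
\label{key}
Let $X$ be regular, and let $\mathcal V$ be a family of open sets that
covers $K_s$. Then there are
$\mathcal U_0,\dots,\mathcal U_n\in\mathcal O_X$ such that
$\bigcap_{i\le n}A(s,\mathcal U_i)$ is covered by finitely many members
of $\mathcal V$. In particular, $K_s$ is compact.\footnote{In the
language of filters, this is a known property of compactoid filters in
regular spaces; see \cite{dgl} and \cite[Section 4]{mm}. What we
contribute is the one-move proof. It merges into a single cover the
shrinking used in Claim 1 of \cite{ad} and the complements used in
Claim 2 there.}
\end{lemma}

\begin{proof}
The family
$$
\mathcal V'=\mathcal V\cup
\{X\setminus A(s,\mathcal U):\mathcal U\in\mathcal O_X\}
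$$
is an open cover of $X$. By regularity, so is the family
$\mathcal U_0$ of all open sets whose closure lies in a member of
$\mathcal V'$. Two's answer to $\mathcal U_0$ is finite, so
$A(s,\mathcal U_0)$ is covered by finitely many members of
$\mathcal V'$: say, by a finite $\mathcal V_0\subseteq\mathcal V$
together with the sets $X\setminus A(s,\mathcal U_i)$ for
$1\le i\le n$. This means that
$\bigcap_{i\le n}A(s,\mathcal U_i)\subseteq\bigcup\mathcal V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be winning and let $\mathcal W$ be an Alster cover. For
each position $s$, choose $W_s\in\mathcal W$ including the compact set
$K_s$. Write $W_s=\bigcap_{k\in\omega}G_k$ with each $G_k$ open.
Applying Lemma \ref{key} to each $\{G_k\}$, we collect a countable
$\mathcal C_s\subseteq\mathcal O_X$ with
\begin{equation}
\label{trap}
\bigcap_{\mathcal U\in\mathcal C_s}A(s,\mathcal U)\subseteq W_s.
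\end{equation}

Restrict One to playing, at each position $s$, a member of
$\mathcal C_s$. The set $T$ of positions that can then be reached is
countable. If a point $p$ lay outside $\bigcup_{s\in T}W_s$, then by
\eqref{trap} One could choose at each $s\in T$ a cover
$\mathcal U\in\mathcal C_s$ with $p\notin A(s,\mathcal U)$, and
$\sigma$ would never cover $p$. Hence $\{W_s:s\in T\}$ covers $X$.
\end{proof}

This completes the proof of the main theorem. Since Lemma \ref{key}
yields finitely many covers for each open set, it also gives
Telg\'arsky's theorem.

\begin{proof}[A direct proof of Theorem \ref{telg}]
Let $\sigma$ be a winning strategy for Two in the Menger game. While
playing the compact-open game, One keeps track of finite sets
$S_n\subseteq{}^n\mathcal O_X$, beginning with $S_0=\{\emptyset\}$. In
inning $n$, One plays the compact set $\bigcup_{s\in S_n}K_s$ and
receives an open set $G_n$. For each $s\in S_n$, Lemma \ref{key}
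provides a finite $\mathcal C_s\subseteq\mathcal O_X$ with
$\bigcap_{\mathcal U\in\mathcal C_s}A(s,\mathcal U)\subseteq G_n$. Put
$$
S_{n+1}=\{s^\frown\mathcal U:s\in S_n,\ \mathcal U\in\mathcal C_s\}.
$$
Suppose that $p\notin\bigcup_{n\in\omega}G_n$. Then each $s\in S_n$
has an extension $s^\frown\mathcal U\in S_{n+1}$ with
$p\notin A(s,\mathcal U)$. Following such extensions from
$\emptyset$, we get a play of the Menger game that $\sigma$ loses, a
contradiction.
\end{proof}

For the Rothberger game, the role of Lemma \ref{key} is taken by
Galvin's observation from \cite{galvin}, which we reproduce in the
proof below.

\begin{prop}[Aurichi-Dias {\cite[Proposition 2.15]{ad}}]
Let $X$ be any space on which Two has a winning strategy in the
Rothberger game. Then each cover of $X$ by $G_\delta$ sets has a
countable subcover.
\end{prop}

\begin{proof}
Let $\sigma$ be winning, let $\mathcal W$ be such a cover, and put
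$A(s,\mathcal U)=\sigma(s^\frown\mathcal U)$, now without closure. Fix
a position $s$. The open sets that are not of the form
$A(s,\mathcal U)$ do not cover $X$, for otherwise Two could not answer
that cover at $s$. So there is a point $x_s$ all of whose open
neighbourhoods are of this form. Choosing $W_s\in\mathcal W$ with
$x_s\in W_s$, we get a countable $\mathcal C_s$ satisfying
\eqref{trap}. The last paragraph of the proof of Theorem \ref{main}
now applies unchanged.
\end{proof}

\section{Counterexamples}

Regularity cannot be removed from Theorem \ref{main}, as is shown in
\cite[Example 3.5]{ad}. We close with two examples that rule out
natural attempts at trimming Lemma \ref{key} further.

B. Tsaban \cite{tsaban} eliminated the closures from the definition of
$K_s$ in Scheepers's proof that a metrizable space on which Two wins
the Menger game is $\sigma$-compact. Our lemma does not survive this
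change.

\begin{example}
There is a winning strategy for Two in the Menger game on $X=[0,1]$
such that the sets $\bigcup\sigma((\mathcal U))$, for
$\mathcal U\in\mathcal O_X$, have empty intersection, although no
countably many of them do.
\end{example}

In the first inning, Two answers each cover of the form
$\{X,X\setminus\{x\}\}$ with $\{X\setminus\{x\}\}$. In all other
situations Two selects a finite subcover. The sets in question are
then $X$ and the complements of its points.

In the Rothberger game, one answer was enough for each open set. For
an arbitrary strategy in the Menger game no fixed number of answers
will do, even if $K_s$ is replaced by another compact set.

\begin{example}
For each $m\ge1$, there is a strategy for Two in the Menger game on a
regular space with the following property: every compact set has an
open neighbourhood that includes no intersection of $m$ sets of the
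form $A(\emptyset,\mathcal U)$.
\end{example}

Take $[0,1)$ with the Sorgenfrey topology. Its open sets are Lebesgue
measurable and it is Lindel\"of, so Two can answer any first move with
a finite subfamily whose union has measure greater than
$1-\frac1{2m}$. Any $m$ such unions meet in a set of measure greater
than $\frac12$. On the other hand, each compact subset of this space
is countable, and thus has an open neighbourhood of measure less than
$\frac12$.

\end{document}
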